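\documentclass[leqno]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bT}{{\mathbb T}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}

\title{Sarason's dichotomy for higher order\\ de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
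\maketitle

\begin{abstract}
For an analytic self-map $b$ of the unit disc and an integer $m\ge2$, let
$\cH(b,m)$ be the space whose reproducing kernel is the $m$-th power of the
de Branges-Rovnyak kernel of $b$. We prove that Sarason's dichotomy holds in
all of these spaces and we determine the dividing line. The space contains the
polynomials if and only if it is shift invariant, if and only if the
polynomials form a dense subset, and this happens precisely when some non-zero
analytic function is square integrable on the disc against the weight
$(1-|z|^2)^{m-2}(1-|b(z)|^2)^{-m}$. In contrast to the case $m=1$, the
condition can hold for extreme points, even for Blaschke products. This
answers a question of Aleman and Dahlin. The main tool is a version of
Szeg\H o's theorem for divided differences, valid for an arbitrary finite
positive measure on the circle.
\end{abstract}

\section{Introduction}
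In their model theory for contractions, de Branges and Rovnyak \cite{dbr}
attached to each analytic map $b$ of the unit disc $\bD$ into itself the
Hilbert space $\cH(b)$ with reproducing kernel
\[
 k(z,w)=\frac{1-b(z)\ol{b(w)}}{1-z\ol w},\quad z,w\in\bD.
\]
The theory of these spaces (see \cite{sarason,fm}) is governed by a dichotomy
found by Sarason. If $\log(1-|b|^2)$ is integrable on the unit circle $\bT$,
that is, if $b$ is not an extreme point of the unit ball of $H^\infty$, then
$\cH(b)$ contains $b$, is invariant for the shift $f\mapsto zf$, and contains
the polynomials as a dense subset. If $b$ is extreme, each of these properties
fails, and $\cH(b)$ resembles a model space. The logarithmic integral enters
through Szeg\H o's theorem.

For the sub-Bergman spaces of Zhu \cite{zhu} there is no such alternative: Chu
\cite{chu} showed that polynomials are always dense. Both families belong to
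the scale of spaces with kernels
\[
 \frac{(1-b(z)\ol{b(w)})^m}{(1-z\ol w)^\beta},\qquad m=1,2,\ldots,\quad\beta\ge m,
\]
which Gu, Hwang, Lee and Park \cite{ghlp} studied in connection with
hypercontractive Toeplitz operators. Aleman and Dahlin \cite{ad} proved a
conjecture from \cite{ghlp} by showing that polynomials are dense for every $b$
when $\beta>m$. This leaves the critical exponent $\beta=m$, the least one for
which the kernel is positive for all $b$. Here the kernel is $k^m$, and we
denote the space by $\cH(b,m)$. These spaces also occur in \cite{ks} and, for
$m=2$ and $b$ inner, in the description of Hilbert-Schmidt truncated Toeplitz
operators by Lopatto and Rochberg \cite{lr}. It is observed in \cite{ad} that
Sarason's theorem gives the density of polynomials in $\cH(b,m)$ when $b$ is
not extreme. That paper ends by asking whether $\cH(b,m)$ can contain the
polynomials for an extreme $b$ and some $m>1$, and whether they are then dense.

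Our purpose is to settle the critical case for every $b$ and every $m\ge 2$.
The decisive object is the weighted Bergman space
\begin{equation}\label{Adef}
 \cA(b,m)=\Bigl\{g\in\Hol(\bD):\
 \int_\bD|g(z)|^2\frac{(1-|z|^2)^{m-2}}{(1-|b(z)|^2)^m}\,dA(z)<\infty\Bigr\}.
\end{equation}
Our main result, Theorem \ref{main}, shows the equivalence of the five statements
\begin{enumerate}[label=(\roman*)]
\item $b^m\in\cH(b,m)$,
\item $\cH(b,m)$ is shift invariant,
\item $\cH(b,m)$ contains the polynomials,
\item the polynomials form a dense subset of $\cH(b,m)$,
\item $\cA(b,m)\ne\{0\}$.
\end{enumerate}
When they fail, $\cH(b,m)$ carries a conjugation like that of a model space.
Note that $b$ is non-extreme exactly when $|g|^2/(1-|b|^2)$ is integrable on
$\bT$ for some non-zero $g\in H^2$, so that Sarason's condition is the formal
limit of (v) as $m\to1$.

Thus the dichotomy persists, but it is now decided by the size of $1-|b|$
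inside the disc, and the dividing line moves with $m$. For each $0<\gamma<1$ we
exhibit a Blaschke product for which (i)--(v) hold if and only if
$m>1/(1-\gamma)$. In particular, both parts of the question in \cite{ad} have
an affirmative answer. We also show that $\cA(b,2)$ can be non-trivial without
containing any non-zero function of bounded type. Hence the outer function
which drives the classical proofs has no substitute in general.

Two ingredients replace it. The first is a Szeg\H o theorem for divided
differences. For every non-zero finite positive measure $\sigma$ on $\bT$, with
Poisson integral $h$, we prove that
\begin{equation}\label{szego}
\begin{split}
 &\inf_p\int_{\bT^m}\bigl|(z^{-1}-p)[s_1,\ldots,s_m]\bigr|^2
 d\sigma(s_1)\cdots d\sigma(s_m)\\
 &\qquad\asymp\sup\Bigl\{|g(0)|^2:\ g\in\Hol(\bD),\
 \int_\bD|g|^2\frac{(1-|z|^2)^{m-2}}{h^m}\,dA\le1\Bigr\},
\end{split}
\end{equation}
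where $p$ runs over the analytic polynomials and the constants depend only on
$m\ge2$. For $m=1$ the left hand side is Szeg\H o's infimum, which ignores the
singular part of $\sigma$. For $m\ge2$ it can be positive for a singular
measure. The proof combines Doob's form \cite{doob} of the Douglas formula with
a Carleman estimate.

The second ingredient yields the density. To a function orthogonal to the
polynomials we attach certain functions of bounded type. We show that these
belong to $H^2$ because, after division by an outer function, they multiply
$\cA(b,m)$ into itself, and that they vanish because a related multiplication
operator is compact.

Section 2 collects what we need about $\cH(b,m)$, Clark measures and Bergman
spaces. In Section 3 we identify $\cA(b,m)$ with a space of Cauchy transforms
and deduce \eqref{szego}. The dichotomy is proved in Section 4, and Section 5
is concerned with inner symbols.

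\section{Preliminaries}
Throughout, $b:\bD\to\bD$ is analytic and, unless otherwise stated, $m\ge2$ is
an integer. We write $dA$ and $d\ell$ for normalized area on $\bD$ and
normalized arc length on $\bT$, and $\|\cdot\|_p$ for the norm of $L^p(dA)$.
For $\lambda\in\bD$ let
\begin{gather*}
 \rho(\lambda)=1-|\lambda|^2,\qquad v(\lambda)=1-|b(\lambda)|^2,\qquad
 k_\lambda=k(\cdot,\lambda),\\
 c_\lambda(z)=\frac1{1-\ol\lambda z},\qquad
 \varphi_\lambda(z)=\frac{z-\lambda}{1-\ol\lambda z},\qquad
 q_\lambda(z)=\frac{b(z)-b(\lambda)}{z-\lambda}.
\end{gather*}
We fix smooth cut-off functions $0\le\chi_n\le1$ with $\chi_n=1$ where
$\rho\ge2/n$, $\chi_n=0$ where $\rho\le1/n$, and $|\nabla\chi_n|\lesssim1/\rho$.

\subsection{The spaces $\cH(b)$ and $\cH(b,m)$}
The following facts can be found in \cite[Chapter II]{sarason}. The space
$\cH(b)$ is contractively contained in $H^2$, and the backward shift
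$Lf=(f-f(0))/z$ is a contraction on it. Moreover, $q_0\in\cH(b)$,
$q_\lambda=(I-\lambda L)^{-1}q_0$, and
\[
 L^*f=zf-\la f,q_0\ra b,\quad f\in\cH(b).
\]
By Aronszajn's theorem on products of kernels \cite{aronszajn}, the map
$f_1\otimes\cdots\otimes f_m\mapsto f_1\cdots f_m$ extends to a co-isometry of
$\cH(b)^{\otimes m}$ onto $\cH(b,m)$.

\begin{proposition}\label{mult}
\begin{enumerate}[label=(\roman*)]
\item If $\lambda\in\bD$ and $\varphi_\lambda q_\lambda^m\in\cH(b,m)$, then
$\varphi_\lambda$ is a multiplier of $\cH(b,m)$.
\item If $\cH(b,m)$ is shift invariant, then it contains $1,b,\ldots,b^m$, and
for $j\ge0$, $n\ge1$ with $j+n\le m$ the formula
$T_{j,n}(f_1\otimes\cdots\otimes f_n)=b^jf_1\cdots f_n$ defines a bounded
operator from $\cH(b)^{\otimes n}$ to $\cH(b,m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $f\in\cH(b)$ is orthogonal to $q_\lambda$, then
$g=(I-\ol\lambda L^*)^{-1}f$ is orthogonal to $q_0$. Hence $L^*g=zg$,
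$f=(1-\ol\lambda z)g$ and $\varphi_\lambda f=(L^*-\lambda)g$. Thus
$\varphi_\lambda$ multiplies $q_\lambda^\perp$ boundedly into $\cH(b)$. Every
element of $\cH(b)^{\otimes m}$ is the sum of a multiple of
$q_\lambda^{\otimes m}$ and of elements of the spaces
$\cH(b)^{\otimes(j-1)}\otimes q_\lambda^\perp\otimes\cH(b)^{\otimes(m-j)}$,
$1\le j\le m$, and (i) follows.

(ii) Since $k_0(0)=k_0-zLk_0$ and $b=b(0)+zq_0$, both $1$ and $b$ lie in
$\cH(b)+z\cH(b)$. Therefore, if $n\ge0$ and $j\le m-n$, then $b^j$ is a finite
sum of terms of the form $z^i$ times a product of $m-n$ elements of $\cH(b)$.
The shift is bounded by the closed graph theorem, and (ii) follows.
\end{proof}

\subsection{Clark measures}\label{clark}
In this subsection $m=1$ is allowed. Let
$P_\lambda(s)=\rho(\lambda)|s-\lambda|^{-2}$. The Clark measure of $b$
(\cite{clark}, \cite[Chapter III]{sarason}) is the positive measure $\sigma$ on
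$\bT$ such that
\[
 h(\lambda):=\int P_\lambda\,d\sigma=\frac{v(\lambda)}{|1-b(\lambda)|^2}.
\]
Every non-zero finite positive measure arises in this way. For $s\in\bT$,
$z\in\bC\setminus\bT$ and $\lambda\in\bD$ put
\[
 x_z(s)=\frac s{s-z},\qquad
 y_\lambda(s)=\frac s{1-\ol\lambda s}=s\,\ol{x_\lambda(s)}.
\]
The Herglotz formula gives a constant $\kappa$, with
$\re\kappa=-(1+\sigma(\bT))/2$, such that
\begin{equation}\label{herglotz}
 \frac{b(z)}{1-b(z)}=\kappa+\int x_z\,d\sigma,\quad z\in\bD.
\end{equation}
It follows that for $z,\lambda\in\bD$,
\begin{equation}\label{gram}
\begin{split}
 \int x_z\ol{x_\lambda}\,d\sigma
 &=\frac{k_\lambda(z)}{(1-b(z))(1-\ol{b(\lambda)})},\\
 \int x_z\ol{y_\lambda}\,d\sigma
 &=\frac{q_\lambda(z)}{(1-b(z))(1-b(\lambda))}.
\end{split}
\end{equation}
In $L^2(\sigma)$ we have
$\|x_\lambda\|^2=\|y_\lambda\|^2=h(\lambda)/\rho(\lambda)$.

Let $\sigma^m$ be the product measure on $\bT^m$. For $F\in L^2(\sigma^m)$ and
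$z,a\in\bC\setminus\bT$ define
\[
 \widehat F(z)=\int Fx_z^{\otimes m}d\sigma^m,\qquad
 F_a(s)=\prod_{i=1}^m\frac1{s_i-a},\qquad JF=\ol{s_1\cdots s_mF}.
\]
We shall work with the subspaces
\[
 \cS_+=\ol\Span\{F_a:|a|>1\},\qquad\cS_-=\ol\Span\{F_a:|a|<1\},\qquad
 \cS=\ol{\cS_++\cS_-},
\]
which consist of symmetric functions. Note that $F\perp\cS_+$ if and only if
$\widehat F=0$ in $\bD$, and $F\perp\cS_-$ if and only if $\widehat F=0$ outside
$\ol\bD$. The conjugation $J$ interchanges $\cS_+$ and $\cS_-$, and
\begin{equation}\label{hat}
 \widehat F(a)=\la F,JF_a\ra=\la F_a,JF\ra.
\end{equation}
By \eqref{gram}, the map $VF=(1-b)^m\widehat F|_\bD$ is a co-isometry of
$L^2(\sigma^m)$ onto $\cH(b,m)$ with initial space $\cS_+$, and
\begin{equation}\label{V}
 V^*k_w^m=(1-\ol{b(w)})^mJF_w,\qquad q_w^m=(1-b(w))^mVF_w,\quad w\in\bD.
\end{equation}

\begin{lemma}\label{tilde}
The vectors $\rho(\lambda)^{1/2}q_\lambda$ lie in the unit ball of $\cH(b)$ and
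tend weakly to zero as $|\lambda|\to1$. If $f\in\cH(b)$, then
$\tilde f(\lambda)=\la q_\lambda,f\ra$ belongs to $H^2$, and
$\ol{\tilde f(\zeta)}=\zeta\,\ol{b(\zeta)}f(\zeta)$ for almost every
$\zeta\in\bT$ with $|b(\zeta)|=1$.
\end{lemma}
\begin{proof}
By \eqref{V} with $m=1$, $\|q_\lambda\|^2\le v(\lambda)/\rho(\lambda)$. Since
$q_\lambda(z)$ is bounded in $\lambda$ for each fixed $z$, the first assertion
follows. By \eqref{hat} and \eqref{V}, $\tilde f=VJV^*f$, so that
$\|\tilde f\|_{H^2}\le\|f\|_{\cH(b)}$. It is therefore enough to verify the
boundary identity for $f=k_w$, where $\tilde f=q_w$, and there it is immediate.
\end{proof}

\subsection{Weighted Bergman spaces}
Consider the weights
\[
 \omega_b=\rho^{m-2}v^{-m},\qquad
 \omega=\rho^{m-2}h^{-m}=|1-b|^{2m}\omega_b.
\]
We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega\,dA)$ and
$L^2_a(\omega)$ for its subspace of analytic functions. Thus
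$\cA(b,m)=L^2_a(\omega_b)=(1-b)^mL^2_a(\omega)$ isometrically. Harnack's
inequality and the subharmonicity of $|g|^2$ give
\begin{equation}\label{pointwise}
 \rho^2|g|^2\omega\lesssim\|g\|_\omega^2,\quad g\in L^2_a(\omega).
\end{equation}
If these spaces are non-trivial, then they have no common zero, because a zero
can be divided out. In that case, as in any reproducing kernel space, their
multipliers are bounded functions. Compactness of a multiplication operator has
the following stronger consequence.

\begin{proposition}\label{compact}
Assume that $\cA(b,m)\ne\{0\}$. Let $Z$ be a measurable function on $\bD$ with
non-tangential limits a.e.\ on $\bT$, such that $g\mapsto gZ$ is compact from
$\cA(b,m)$ to $L^2(dA)$. Then $Z=0$ a.e.\ on $\{\zeta\in\bT:|b(\zeta)|<1\}$.
\end{proposition}
\begin{proof}
Otherwise there are a compact set $\Sigma\subsetneq\bT$ of positive measure,
$\eps>0$ and $r<1$, such that $|Z|\ge\eps$ and $v\ge\eps$ on
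$\Gamma\setminus r\bD$, where
\[
 \Gamma=\bigcup_{\zeta\in\Sigma}
 \{\lambda\in\bD:|\lambda-\zeta|\le2(1-|\lambda|)\}.
\]
Hence the restriction map $\cA(b,m)\to L^2(\Gamma,\omega_b\,dA)$ is compact.
Let $\eta$ be the outer function with modulus $1$ on $\Sigma$ and $1/2$
elsewhere on $\bT$. Then $|\eta|<1$ in $\bD$ and $\|\eta\|_\infty=1$. If
$\lambda\notin\Gamma$, the arc $\{\zeta:|\lambda-\zeta|\le2(1-|\lambda|)\}$
misses $\Sigma$, and its harmonic measure at $\lambda$ is bounded below.
Therefore $|\eta|\le c<1$ on $\bD\setminus\Gamma$.

Take a non-zero $g\in\cA(b,m)$. Since $\|\eta^ng\|^{1/n}\to1$, the unit vectors
$\eta^ng/\|\eta^ng\|$ tend to zero pointwise, and also in
$L^2(\bD\setminus\Gamma,\omega_b\,dA)$. By compactness they tend to zero in
$L^2(\Gamma,\omega_b\,dA)$ as well, which is a contradiction.
\end{proof}

We shall also use two estimates for the operator $\db$. The first is the
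identity underlying the method of Carleman and H\"ormander \cite{hormander}.

\begin{lemma}\label{carleman}
Let $\psi\in C^\infty(\bD)$ be real, with $\rho^2\partial\db\psi$ bounded. If
$G\in C^\infty(\bD)$ and $\int|G|^2\rho^{-2}e^\psi dA<\infty$, then
\[
 \int|\db G|^2e^\psi dA=\int|\partial G+G\partial\psi|^2e^\psi dA
 +\int|G|^2\partial\db\psi\,e^\psi dA.
\]
\end{lemma}
\begin{proof}
The formal adjoint of $\db$ in $L^2(e^\psi dA)$ is $-(\partial+\partial\psi)$,
and the commutator $[\db,\partial+\partial\psi]$ equals $\partial\db\psi$. This
proves the identity for compactly supported $G$. In general apply it to
$\chi_nG$, and note that $G\nabla\chi_n\to0$ in $L^2(e^\psi dA)$.
\end{proof}

\begin{lemma}\label{sobolev}
If $G\in C_c^\infty(\bD)$, then
$\|G\|_2\lesssim\|\db G\|_1+\|\rho\,\db G\|_2$.
\end{lemma}
\begin{proof}
By the Cauchy-Pompeiu formula, $G=G_0-G_1$ on $\ol\bD$, where
\[
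 G_0(z)=\int\frac{\rho(\lambda)\,\db G(\lambda)}{(z-\lambda)(1-\ol\lambda z)}
 \,dA(\lambda),\qquad
 G_1(z)=\int\frac{\ol\lambda\,\db G(\lambda)}{1-\ol\lambda z}\,dA(\lambda).
\]
The function $G_1$ is analytic on $\ol\bD$ and equals $G_0$ on $\bT$, where the
kernel of $G_0$ has modulus $P_\lambda$. The inclusion of $H^1$ in the Bergman
space gives $\|G_1\|_2\lesssim\|G_1\|_{H^1}\le\|\db G\|_1$.

Where $|\varphi_\lambda(z)|>1/2$, the kernel of $G_0$ is bounded by
$2\rho(\lambda)|1-\ol\lambda z|^{-2}$, whose norm in $L^2(dA(z))$ is $2$. By
Minkowski's inequality this part contributes at most $2\|\db G\|_1$. On the set
where $|\varphi_\lambda(z)|\le1/2$ the kernel is bounded by $2|z-\lambda|^{-1}$,
and $\rho(\lambda)^{-1}|z-\lambda|^{-1}$ has bounded integrals over this set in
each variable. By Schur's test this part contributes at most a constant times
$\|\rho\,\db G\|_2$.
\end{proof}

\section{A Szeg\H o theorem for divided differences}
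We write $u[s_1,\ldots,s_m]$ for the divided difference of a rational function
$u$, with the usual interpretation at repeated points. For $u(z)=1/(a-z)$ it
equals $(-1)^mF_a$. Our aim is to describe the space $\cS\ominus\cS_-$, which
measures how far $\cS_+$ and $\cS_-$ are from being equal.

\subsection{An energy estimate}
The next inequality is one half of Doob's generalization \cite{doob} of the
Douglas formula. Since it has a short direct proof, we give one.

\begin{lemma}\label{doob}
Let $u$ be rational without poles on $\bT$, and let
$U(\lambda)=h(\lambda)^{-1}\int uP_\lambda\,d\sigma$. Then
\[
 \int(|\partial U|^2+|\db U|^2)h^2\,dA\le\iint|u[s,t]|^2d\sigma(s)d\sigma(t).
\]
\end{lemma}
\begin{proof}
Let $S(\lambda)=\int|u|^2P_\lambda\,d\sigma-h|U|^2$ and
$e=|\partial U|^2+|\db U|^2$. Then
\[
 hS=\frac12\iint|u(s)-u(t)|^2P_\lambda(s)P_\lambda(t)\,d\sigma(s)d\sigma(t)\ge0,
\]
and $-\partial\db S=he$, because $h$ and $hU$ are harmonic. A non-negative
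superharmonic function dominates the Green potential of its Riesz measure.
Together with $-\log|\varphi_w|^2\ge1-|\varphi_w|^2$ this gives
\[
 S(z)\ge\int\frac{\rho(z)\rho(w)}{|1-\ol wz|^2}\,h(w)e(w)\,dA(w).
\]
Multiply by $h(z)$ and integrate over $|z|=r$ to obtain
\[
 \frac1{1-r^2}\int_\bT(hS)(r\zeta)\,d\ell(\zeta)
 \ge\int\frac{1-|w|^2}{1-r^2|w|^2}\,h(r^2w)h(w)e(w)\,dA(w).
\]
Since $\int P_{r\zeta}(s)P_{r\zeta}(t)d\ell(\zeta)=P_{r^2t}(s)
\le(1-r^4)r^{-2}|s-t|^{-2}$, the left hand side is at most
$\frac{1+r^2}{2r^2}\iint|u[s,t]|^2d\sigma d\sigma$. Let $r\to1$ and use Fatou's
lemma.
\end{proof}

We now express the derivatives of $U$ in terms of $u[s,t]$. Derivatives are
taken with respect to $\lambda$, and we omit the subscript $\lambda$ from
$x,y,\varphi,P$. Symmetrization gives
\[
 h^2\partial U=\frac12\iint(u(s)-u(t))P(s)P(t)
 \bigl(\partial\log P(s)-\partial\log P(t)\bigr)d\sigma d\sigma,
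\]
and likewise with $\db$. Here
\begin{align*}
 \partial\log P(s)-\partial\log P(t)&=-\frac{s-t}{st}\,x(s)x(t),\\
 \db\log P(s)-\db\log P(t)&=\frac{s-t}{st}\,y(s)y(t),
\end{align*}
and $-\frac{(s-t)^2}{st}P(s)P(t)=|\varphi(s)-\varphi(t)|^2$. By symmetry,
$\frac12|\varphi(s)-\varphi(t)|^2$ may be replaced under the integral by
$1-\ol{\varphi(s)}\varphi(t)$. Finally, on $\bT$ we have $x\varphi=y$,
$y\ol\varphi=x$, $x\ol\varphi=\partial(\rho x)$ and $y\varphi=\db(\rho y)$. Thus
\begin{equation}\label{dU}
\begin{split}
 h^2\partial U&=\iint u[s,t]\,\bigl(x\otimes x-\partial(\rho x)\otimes y\bigr)
 \,d\sigma d\sigma,\\
 h^2\db U&=\iint u[s,t]\,\bigl(x\otimes\db(\rho y)-y\otimes y\bigr)
 \,d\sigma d\sigma.
\end{split}
\end{equation}

Given $F\in\cS$, consider the mixed transforms
\[
 g_j(\lambda)=\int F\,x_\lambda^{\otimes(m-j)}\otimes y_\lambda^{\otimes j}
 \,d\sigma^m,\quad0\le j\le m.
\]
They connect $g_0=\widehat F|_\bD$ with $g_m(\lambda)=\la F,F_\lambda\ra$. For
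$1\le j\le m-1$ put
\[
 R_jF=g_{j-1}-\frac{\partial(\rho^{m-j}g_j)}{(m-j)\rho^{m-j-1}},\qquad
 R_j'F=\frac{\db(\rho^jg_j)}{j\rho^{j-1}}-g_{j+1}.
\]
The values $R_jF(\lambda)$ and $R_j'F(\lambda)$ are bounded linear functionals
of $F$, with norms locally bounded in $\lambda$.

\begin{proposition}\label{energy}
If $F\in\cS$ and $1\le j\le m-1$, then
$\|R_jF\|_\omega^2+\|R_j'F\|_\omega^2\le\|F\|^2$.
\end{proposition}
\begin{proof}
By Fatou's lemma we may assume that $F$ is a finite linear combination of the
functions $F_a$. For each $s'\in\bT^{m-2}$ we then have
$F(s,t,s')=u_{s'}[s,t]$ with a rational function $u_{s'}$. Let $U_{s'}$ be the
corresponding function from Lemma \ref{doob}. By \eqref{dU} and the symmetry of
$F$,
\begin{equation}\label{RU}
 (R_jF,R_j'F)=h^2\int(\partial U_{s'},\db U_{s'})\,
 \bigl(x^{\otimes(m-j-1)}\otimes y^{\otimes(j-1)}\bigr)(s')\,d\sigma^{m-2}(s'),
\end{equation}
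where the integration is absent if $m=2$. The Cauchy-Schwarz inequality gives
\[
 (|R_jF|^2+|R_j'F|^2)\,\omega
 \le h^2\int(|\partial U_{s'}|^2+|\db U_{s'}|^2)\,d\sigma^{m-2}(s').
\]
Integrate over $\bD$ and apply Lemma \ref{doob}.
\end{proof}

\subsection{Cauchy transforms which vanish outside the disc}
Proposition \ref{energy} controls two differences. When $g_m=0$, a Carleman
estimate allows us to bound their terms separately.

\begin{proposition}\label{upper}
There is a constant $C_m$, depending only on $m$, such that
$\|\widehat F\|_\omega\le C_m\|F\|$ for all $F\in\cS\ominus\cS_-$.
\end{proposition}
\begin{proof}
We first claim that
\begin{equation}\label{apriori}
 \int|1-b|^{2m}|g_j|^2\rho^{m-2}\,dA<\infty,\quad0\le j\le m.
\end{equation}
Indeed, $(1-b(\lambda))^mg_j(\lambda)=\la F,E_\lambda\ra$ with vectors
$E_\lambda$ which by \eqref{gram} satisfy
$|\la E_\mu,E_\lambda\ra|=|k(\lambda,\mu)|^m\le2^m|1-\lambda\ol\mu|^{-m}$. The
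last kernel defines a bounded integral operator on $L^2(\rho^{m-2}dA)$, see
\cite[Theorem 1.9]{hkz}, and \eqref{apriori} follows by a $TT^*$ argument.

Fix $1\le j\le m-1$, and for $\eps\ge0$ put
\[
 G=\rho^jg_j,\qquad h_\eps=\frac{v+\eps}{|1-b|^2},\qquad
 e^{\psi_\eps}=\rho^{m-2j}h_\eps^{-m}.
\]
Then
\[
 \partial\db\psi_\eps=\frac{2j-m}{\rho^2}+m\frac{(1+\eps)|b'|^2}{(v+\eps)^2}.
\]
By the Schwarz-Pick lemma and \eqref{apriori}, Lemma \ref{carleman} applies
when $\eps>0$. If $2j<m$, move the term with the factor $2j-m$ to the side
containing $\db G$, so that all integrands are non-negative. On that side use
$e^{\psi_\eps}\le e^{\psi_0}$, and on the other let $\eps\to0$ and use Fatou's
lemma. With $\delta=\rho\,\partial h/h$ we have
\begin{gather*}
 e^{\psi_0}=\rho^{2-2j}\omega,\qquad
 \rho^2\partial\db\psi_0=2j-m+m|\delta|^2,\qquad
 \db G=j\rho^{j-1}(g_{j+1}+R_j'F),\\
 \partial G+G\partial\psi_0
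 =\rho^{j-1}\bigl((m-j)(g_{j-1}-R_jF)-m\delta g_j\bigr).
\end{gather*}
The resulting inequality, in which terms with coefficient zero are omitted, is
\begin{equation}\label{descent}
\begin{split}
 &\|(m-j)(g_{j-1}-R_jF)-m\delta g_j\|_\omega^2+m\|\delta g_j\|_\omega^2
 +(2j-m)^+\|g_j\|_\omega^2\\
 &\qquad\le j^2\|g_{j+1}+R_j'F\|_\omega^2+(m-2j)^+\|g_j\|_\omega^2.
\end{split}
\end{equation}

Since $F\perp\cS_-$, we have $g_m=0$. For $j=m-1$ the right hand side of
\eqref{descent} is therefore at most $(m-1)^2\|F\|^2$, by Proposition
\ref{energy}. Hence $\|g_{m-2}\|_\omega\lesssim\|F\|$, which finishes the proof
if $m=2$. If $m\ge3$ we also obtain $\|g_{m-1}\|_\omega\lesssim\|F\|$. By
\eqref{descent} and Proposition \ref{energy}, such bounds for $g_{j+1}$ and
$g_j$ imply one for $g_{j-1}$, and we descend to $g_0$.
\end{proof}

\subsection{A model for $\cA(b,m)$}
For the reverse estimate we use a weighted Cauchy formula, in the spirit of
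Berndtsson and Andersson \cite{ba}. For $F\in\cS$ let
$DF=(m-1)\omega R_{m-1}'F$. By Proposition \ref{energy},
\begin{equation}\label{D}
 \int|DF|^2\omega^{-1}dA\le(m-1)^2\|F\|^2.
\end{equation}
For $a\in\bC\setminus\bT$ and $\lambda\in\bD$ define
\[
 \Theta_a(\lambda)=\frac{\rho(\lambda)}{h(\lambda)}
 \int\frac{y_\lambda(s)}{s-a}\,d\sigma(s),\qquad
 W_a(\lambda)=\frac{\Theta_a(\lambda)^{m-1}}{\lambda-a}.
\]

\begin{lemma}\label{green}
We have $\db W_a=DF_a$ in $\bD\setminus\{a\}$. If $g\in L^2_a(\omega)$, then
\begin{equation}\label{cutoff}
 \|gW_a\db\chi_n\|_1+\|\rho\,gW_a\db\chi_n\|_2\to0,\quad n\to\infty,
\end{equation}
and $-\int g\,DF_a\,dA$ equals $g(a)$ if $|a|<1$, and $0$ if $|a|>1$.
\end{lemma}
\begin{proof}
Let $U$ correspond to $u(s)=1/(a-s)$ as in Lemma \ref{doob}. From
$\rho(\lambda)y_\lambda(s)=(s-\lambda)P_\lambda(s)$ we get
$\Theta_a=1+(\lambda-a)U$. By \eqref{RU},
\[
 R_{m-1}'F_a=h^2\,\db U\,\Bigl(\frac{h\Theta_a}\rho\Bigr)^{m-2}
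 =\frac{\Theta_a^{m-2}\,\db\Theta_a}{\omega\,(\lambda-a)},
\]
which is the first assertion.

Near $\bT$ the Cauchy-Schwarz inequality gives
$|W_a|^2\lesssim(\rho/h)^{m-1}=\rho h\omega$, with a constant depending on $a$
and $\sigma$. The function $\rho h$ is bounded, and the integral of $h/\rho$
over $\{1/n\le\rho\le2/n\}$ equals $\sigma(\bT)\log2$. Hence both terms in
\eqref{cutoff} are dominated by $(\int_{\rho\le2/n}|g|^2\omega\,dA)^{1/2}$.

For the last assertion, integrate the compactly supported distribution
$\db(\chi_ngW_a)$ over $\bD$ and let $n\to\infty$. If $|a|<1$, the pole
contributes $g(a)$, because $\Theta_a(a)=1$.
\end{proof}

\begin{theorem}\label{model}
The map $F\mapsto\widehat F|_\bD$ is an isomorphism of $\cS\ominus\cS_-$ onto
$L^2_a(\omega)$, and
\[
 \frac1{m-1}\|F\|\le\|\widehat F\|_\omega\le C_m\|F\|.
\]
In particular, $\cA(b,m)=V(\cS\ominus\cS_-)$ is boundedly contained in
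$\cH(b,m)$, and $\cA(b,m)=\{0\}$ if and only if $\cS_+=\cS_-$.
\end{theorem}
\begin{proof}
The map is bounded by Proposition \ref{upper}. It is injective, since a function
in its kernel is orthogonal to both $\cS_+$ and $\cS_-$. Let
$g\in L^2_a(\omega)$. By \eqref{D} there is $G\in\cS$ with
$\|G\|\le(m-1)\|g\|_\omega$ and
\[
 \la F,JG\ra=-\int g\,DF\,dA,\quad F\in\cS.
\]
Lemma \ref{green} shows that $JG\perp\cS_+$, that is, $G\perp\cS_-$. Together
with \eqref{hat} it also shows that $\widehat G=g$ in $\bD$. For the last
assertion note that $\cS=\cS_-$ implies $\cS=J\cS=\cS_+$.
\end{proof}

\begin{corollary}
The estimate \eqref{szego} holds for every non-zero finite positive measure
$\sigma$ on $\bT$, with constants depending only on $m\ge2$.
\end{corollary}
\begin{proof}
Expanding $1/(a-z)$ in powers of $1/a$, we see that the divided differences of
the polynomials are dense in $\cS_+$. The infimum in \eqref{szego} is thus the
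square of the distance from $F_0$ to $\cS_+$. Since
$\cS\ominus\cS_+=J(\cS\ominus\cS_-)$, this distance is the supremum of
$|\la F_0,JG\ra|=|\widehat G(0)|$ over the unit ball of $\cS\ominus\cS_-$. Now
apply Theorem \ref{model}.
\end{proof}

\section{Sarason's dichotomy of higher order}
\begin{theorem}\label{main}
Let $b:\bD\to\bD$ be analytic and let $m\ge2$ be an integer. The following are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item $b^m\in\cH(b,m)$,
\item $\cH(b,m)$ is shift invariant,
\item $\cH(b,m)$ contains the polynomials,
\item the polynomials form a dense subset of $\cH(b,m)$,
\item the space $\cA(b,m)$ defined by \eqref{Adef} is non-trivial.
\end{enumerate}
\end{theorem}
Proposition \ref{mult} shows that (ii) implies (i) and (iii), and it is clear
that (iv) implies (iii). In the three subsections below we prove that each of
(i) and (iii) implies (v), that (v) implies (ii), and that (v) implies (iv).

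\subsection{Necessity of the Bergman space condition}
When $\cA(b,m)$ is trivial, a Cauchy transform is determined outside the disc
by its values inside. This continuation respects multiplication by polynomials.

\begin{lemma}\label{continuation}
Assume that $\cA(b,m)=\{0\}$ and let $G_0,\ldots,G_n\in L^2(\sigma^m)$. If
$\sum_{i=0}^nz^i\widehat G_i$ vanishes in $\bD$, then it vanishes in
$\bC\setminus\bT$.
\end{lemma}
\begin{proof}
For $n=0$ this is the equality $\cS_+=\cS_-$ from Theorem \ref{model}. If
$n\ge1$, evaluation at the origin gives $\int G_0\,d\sigma^m=0$. Let $E_j$ be
the operator of averaging in $s_j$ with respect to $\sigma/\sigma(\bT)$. Then
$G_0$ is the sum of the functions $G^{(j)}=E_1\cdots E_{j-1}(I-E_j)G_0$, and
$E_jG^{(j)}=0$. The identity
\begin{equation}\label{xz}
 x_z(s)=1+z\ol s\,x_z(s)
\end{equation}
shows that $\widehat G_0=z\widehat G$ in $\bC\setminus\bT$, where
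$G=\sum_j\ol{s_j}G^{(j)}$. Divide by $z$ and use induction on $n$.
\end{proof}

\begin{proof}[Proof that each of (i) and (iii) implies (v)]
Suppose that $\cA(b,m)=\{0\}$. By \eqref{xz}, the function
$\phi(z)=\kappa+\int x_z\,d\sigma$ on $\bC\setminus\bT$ can be written as
$\int(\alpha+\beta z\ol s)x_z(s)\,d\sigma(s)$ with constants $\alpha,\beta$.
Thus $\phi^m$ has the form $\sum z^i\widehat G_i$. If $b^m=VG$, then
$\widehat G=\phi^m$ in $\bD$ by \eqref{herglotz}, and hence in
$\bC\setminus\bT$. Letting $z\to\infty$ we get $0=\kappa^m$, which is false. So
(i) fails.

If $z^n=VG_n$ for all $n\ge0$, the lemma gives $\widehat G_n=z^n\widehat G_0$ in
$\bC\setminus\bT$. Each $\widehat G_n$ is analytic at infinity, so
$\widehat G_0$ vanishes there to infinite order. Then $G_0\perp\cS_-=\cS_+$,
which contradicts $VG_0=1$. So (iii) fails.
\end{proof}

\begin{remark}
If $\cA(b,m)=\{0\}$, then $J\cS_+=\cS_+$, and by \eqref{V} the map $VJV^*$ is a
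conjugation of $\cH(b,m)$ which sends $k_w^m$ to $q_w^m$. Otherwise no such
conjugation exists. Indeed, Theorem \ref{model} and \eqref{hat} then show that
$F_w\notin\cS_+$, so that $\|q_w^m\|<\|k_w^m\|$ for all $w\in\bD$.
\end{remark}

\subsection{Shift invariance}
The next result provides the functions needed in Proposition \ref{mult}. Its
second part is the key to the approximation theorem.

\begin{proposition}\label{key}
Assume that $\cA(b,m)\ne\{0\}$. Then $c_\lambda q_\lambda^{m-1}$ and
$bc_\lambda q_\lambda^{m-1}$ belong to $\cH(b,m)$ for all $\lambda\in\bD$.
Moreover, if $f\in\cH(b,m)$ and
\[
 Z_f(\lambda)=\rho(\lambda)^{m-1}\la f,bc_\lambda q_\lambda^{m-1}\ra_{\cH(b,m)},
\]
then $g\mapsto gZ_f$ is a compact operator from $\cA(b,m)$ to $L^2(dA)$.
\end{proposition}
\begin{proof}
Let $f=\sum\alpha_ik_{w_i}^m$ be a finite sum with $w_i\in\bD\setminus\{0\}$.
Since $JF_w=(-\ol w)^{-m}F_{1/\ol w}$, formula \eqref{V} expresses $F=V^*f$ as a
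linear combination of the functions $F_{1/\ol{w_i}}$. Let $W$ be the same
combination of the functions $W_{1/\ol{w_i}}$. Then $W$ is smooth in $\bD$,
$\db W=DF$, and by the second identity in \eqref{gram},
\begin{equation}\label{W}
 W(\lambda)=\Bigl(\frac{(1-b(\lambda))\rho(\lambda)}{v(\lambda)}\Bigr)^{m-1}
 \sum_i\alpha_i\,\ol{\bigl((1-b)c_\lambda q_\lambda^{m-1}\bigr)(w_i)}.
\end{equation}
For $g\in L^2_a(\omega)$ apply Lemma \ref{sobolev} to $\chi_ngW$ and let
$n\to\infty$. By \eqref{cutoff}, \eqref{pointwise} and \eqref{D},
\begin{equation}\label{gW}
 \|gW\|_2\lesssim\|g\,DF\|_1+\|\rho g\,DF\|_2\lesssim\|g\|_\omega\|f\|.
\end{equation}
Given $\lambda\in\bD$, choose $g$ without zeros on a closed disc
$\Delta\subset\bD$ centered at $\lambda$. The Cauchy-Pompeiu formula gives
\[
 |W(\lambda)|\lesssim\|W\|_{L^2(\Delta)}+\sup_\Delta|DF|\lesssim\|f\|,
\]
with constants independent of $f$. By \eqref{W} and the Riesz representation
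theorem, $(1-b)c_\lambda q_\lambda^{m-1}\in\cH(b,m)$, and the sum in \eqref{W}
is the inner product of $f$ with this function.

If $g\in\cA(b,m)$, then $\|g(1-b)^{1-m}\|_\omega\le2\|g\|_{\cA(b,m)}$. Since
$v\le1$, \eqref{gW} yields
\[
 \int|g(\lambda)|^2\rho(\lambda)^{2m-2}
 |\la f,(1-b)c_\lambda q_\lambda^{m-1}\ra|^2dA(\lambda)
 \lesssim\|g\|_{\cA(b,m)}^2\|f\|^2.
\]
By Fatou's lemma this holds for all $f\in\cH(b,m)$. Replacing $b$ by $-b$
changes neither $\cH(b,m)$ nor $\cA(b,m)$, so the same conclusions hold with the
factor $1+b$ in place of $1-b$. This proves the first assertion, together with
$\|gZ_f\|_2\lesssim\|g\|_{\cA(b,m)}\|f\|$.

In view of this bound it suffices to prove compactness when $f=k_w^m$. In that
case $|Z_f|^2\lesssim\rho^{2m-2}\le\rho^m\omega_b$, and compactness follows from
Montel's theorem.
\end{proof}

\begin{proof}[Proof that (v) implies (ii)]
By Proposition \ref{key}, the function
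$\varphi_\lambda q_\lambda^m=(b-b(\lambda))c_\lambda q_\lambda^{m-1}$ belongs to
$\cH(b,m)$. By Proposition \ref{mult}, every $\varphi_\lambda$ is a multiplier,
in particular $\varphi_0(z)=z$.
\end{proof}

Since $\rho(\lambda)c_\lambda=1+\ol\lambda\varphi_\lambda$, this proof also
shows that each $c_\lambda$ is a multiplier. Hence the spectral radius of the
shift is at most one, and
\begin{equation}\label{neumann}
 c_\lambda f=\sum_{n\ge0}\ol\lambda^{\,n}z^nf,\quad f\in\cH(b,m),\ \lambda\in\bD,
\end{equation}
with convergence in norm.

\subsection{Approximation by polynomials}
\begin{proof}[Proof that (v) implies (iv)]
We know that $\cH(b,m)$ is shift invariant, so Proposition \ref{mult} (ii)
applies. Let $f\in\cH(b,m)$ be orthogonal to the polynomials and put
\[
 u_j(\lambda)=\la f,b^jc_\lambda\ra=\sum_{n\ge0}\la f,z^nb^j\ra\lambda^n,
 \quad0\le j\le m.
\]
These functions are analytic in $\bD$, and $u_0=0$. It suffices to show that all
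of them vanish. Indeed, by \eqref{neumann} each kernel
$k_w^m=c_w^m(1-\ol{b(w)}b)^m$ lies in the closed span of the functions $z^nb^j$,
$n\ge0$, $0\le j\le m$.

\emph{Step 1: some identities.} For $0\le j\le m-1$ let
$f_j=T_{j,1}^*f\in\cH(b)$. Then $f_j(\lambda)=\la f,b^jk_\lambda\ra$, that is,
$f_j=u_j-bu_{j+1}$. Hence
\begin{equation}\label{telescope}
 b^mu_m=-\sum_{j=0}^{m-1}b^jf_j.
\end{equation}
We shall use the elementary identities
\begin{equation}\label{qc}
\begin{split}
 \rho(\lambda)q_\lambda c_\lambda
 &=q_\lambda+\ol\lambda(b-b(\lambda))c_\lambda\\
 &=\ol\lambda v(\lambda)\,bc_\lambda+q_\lambda-\ol\lambda b(\lambda)k_\lambda.
\end{split}
\end{equation}
Let $Y_j(\lambda)=\rho(\lambda)\la f,b^jq_\lambda c_\lambda\ra$ for
$0\le j\le m-1$. In the notation of Lemma \ref{tilde}, the two lines of
\eqref{qc} give, as functions of $\lambda$,
\begin{equation}\label{Y}
 Y_j=\ol{\tilde f_j}+\lambda(u_{j+1}-\ol b\,u_j)
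 =\lambda v\,u_{j+1}+\ol{\tilde f_j}-\lambda\ol b\,f_j.
\end{equation}
Below, $o(1)$ denotes a bounded function on $\bD$ which tends to zero uniformly
as $|\lambda|\to1$. The vectors $\rho^{1/2}k_\lambda$ are bounded in $\cH(b)$.
By Lemma \ref{tilde}, a tensor product of $\rho^{1/2}q_\lambda$ with bounded
vectors tends weakly to zero. Therefore
\begin{equation}\label{chain}
 Y_j-bY_{j+1}=\rho\,\la T_{j,2}^*f,q_\lambda\otimes k_\lambda\ra=o(1),
 \quad0\le j\le m-2.
\end{equation}
Similarly, let $X_n=\rho^n\la f,b^{m-n}q_\lambda^nc_\lambda\ra$ for
$1\le n\le m-1$. If $n\ge2$, the second line of \eqref{qc} gives
\[
 X_n-\lambda vX_{n-1}=\rho^{n-1}\bigl\la T_{m-n,n}^*f,\,
 q_\lambda^{\otimes(n-1)}\otimes(q_\lambda-\ol\lambda b(\lambda)k_\lambda)
 \bigr\ra=o(1).
\]
Since $X_1=Y_{m-1}$ and $X_{m-1}=Z_f$, we conclude that
\begin{equation}\label{ZY}
 Z_f=(\lambda v)^{m-2}Y_{m-1}+o(1).
\end{equation}

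\emph{Step 2: the functions $u_j$ belong to $H^2$.} Let $H\in H^2$ be the outer
function with $|H|=1+\sum_j(|f_j|+|\tilde f_j|)$ on $\bT$. Then $|H|$ dominates
$1$, $|f_j|$ and $|\tilde f_j|$ in $\bD$. By \eqref{telescope}, the analytic
function $\eta=u_m/H$ is bounded on the set where $|b(\lambda)|\ge1/2$ or
$|\lambda|\le1/2$. On the rest of the disc $\omega_b$ is bounded, and
\eqref{Y} and \eqref{ZY} give $|\eta|\lesssim1+|Z_f|$. Consequently,
\[
 \int|\eta g|^2\omega_b\,dA\lesssim\int|g|^2\omega_b\,dA+\int|gZ_f|^2dA<\infty,
 \quad g\in\cA(b,m),
\]
by Proposition \ref{key}. Thus $\eta$ is a multiplier of the non-trivial space
$\cA(b,m)$, and so it is bounded. It follows that $u_m\in H^2$, and then
$u_j=f_j+bu_{j+1}\in H^2$ for all $j$.

\emph{Step 3: the functions $u_j$ vanish.} By Step 2, \eqref{Y} and \eqref{ZY},
the functions $Y_j$ and $Z_f$ have non-tangential limits a.e. On the subset of
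$\bT$ where $|b|=1$ we have $Y_j=0$ a.e., by the last expression in \eqref{Y}
and Lemma \ref{tilde}. On the subset where $|b|<1$ we have $Z_f=0$ a.e., by
Propositions \ref{key} and \ref{compact}. There \eqref{ZY} gives $Y_{m-1}=0$,
and \eqref{chain} gives $Y_j=0$ for all $j$. Hence
\[
 \zeta(u_{j+1}-\ol b\,u_j)=-\ol{\tilde f_j}\quad\text{a.e.\ on }\bT,
 \qquad0\le j\le m-1.
\]
If $u_j=0$, this shows that $\zeta u_{j+1}\in\zeta H^2\cap\ol{H^2}=\{0\}$. Since
$u_0=0$, all $u_j$ vanish, and Theorem \ref{main} is proved.
\end{proof}

\section{Inner symbols}
By the Schwarz-Pick lemma $\rho/v$ is bounded, so the spaces $\cA(b,m)$ increase
with $m$. If $b$ is not extreme and $a$ is the outer function with
$|a|^2+|b|^2=1$ on $\bT$, then $|a|^2\le v$ in $\bD$ and $a^m\in\cA(b,m)$. We
now look at the opposite case of inner functions.

\subsection{Blaschke products of a prescribed order}
Theorem \ref{main} gives two tests which are easy to apply. Let
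\[
 M(r)=\exp\int_\bT\log(1-|b(r\zeta)|^2)\,d\ell(\zeta).
\]

\begin{corollary}\label{tests}
If $\int_\bD(1-|z|^2)^{m-2}(1-|b|^2)^{-m}dA<\infty$, then the polynomials form a
dense subset of $\cH(b,m)$. If $\cH(b,m)$ contains the polynomials, then
$\int_0^1(1-r)^{m-2}M(r)^{-m}dr<\infty$.
\end{corollary}
\begin{proof}
The first condition says that $1\in\cA(b,m)$. For the second assertion choose
$g\in\cA(b,m)$ with $g(0)\ne0$. Jensen's inequality and the subharmonicity of
$\log|g|$ give $\int_\bT(|g|^2v^{-m})(r\zeta)\,d\ell\ge|g(0)|^2M(r)^{-m}$.
\end{proof}

\begin{theorem}\label{blaschke}
Let $0<\gamma<1$, let $a_n=(1-2^{-n\gamma})^{1/2}$, and let $b$ be the Blaschke
product
\[
 b(z)=\prod_{n\ge1}\frac{a_n-z^{2^n}}{1-a_nz^{2^n}}.
\]
If $m>1/(1-\gamma)$, then $\cH(b,m)$ contains $H^2$, and the polynomials are
dense in it. If $1\le m\le1/(1-\gamma)$, then $\cH(b,m)$ does not contain all
polynomials.
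\end{theorem}
\begin{proof}
The product converges because $\prod a_n>0$. If $b_n$ is its $n$-th factor, then
\[
 v_n(z):=1-|b_n(z)|^2\asymp
 \frac{2^{-n\gamma}\min(1,2^n\rho(z))}{|1-a_nz^{2^n}|^2},\qquad
 \max_nv_n\le v\le\sum_nv_n.
\]
Choosing $2^n\asymp1/\rho$ we obtain $v\gtrsim\rho^\gamma$. If $m(1-\gamma)>1$,
then $m-2-m\gamma>-1$, and $\cA(b,m)$ contains the standard weighted Bergman
space $L^2_a(\rho^{m-2-m\gamma})\supset H^2$. The first assertion follows from
Theorems \ref{model} and \ref{main}.

Since $\int_\bT|1-t\zeta|^{-1/2}d\ell$ is bounded for $0\le t<1$,
\[
 M(r)^{1/4}\le\int_\bT v(r\zeta)^{1/4}d\ell
 \lesssim\sum_n\bigl(2^{-n\gamma}\min(1,2^n(1-r))\bigr)^{1/4}
 \lesssim(1-r)^{\gamma/4}.
\]
If $m\ge2$ and $m(1-\gamma)\le1$, the necessary condition in Corollary
\ref{tests} fails. The case $m=1$ is covered by Sarason's theorem.
\end{proof}

Thus every integer $m\ge2$ is, for some Blaschke product, the first order at
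which the polynomials appear. Note also what the case $m=2$, $\gamma<1/2$ says
about the model space $H^2\ominus bH^2$. If $(e_j)$ is an orthonormal basis of
that space, then every function in $H^2$ has the form $\sum a_{jk}e_je_k$ with
$\sum|a_{jk}|^2<\infty$. The Clark measure of this $b$ is singular, and the
infimum in \eqref{szego} is positive for every $m\ge2$.

\subsection{Absence of functions of bounded type}
One might try to replace (v) by a condition on the circle, for instance, when
$m=2$, by the logarithmic integrability of
\[
 I(\zeta)=\int_0^1\frac{dr}{(1-|b(r\zeta)|^2)^2}.
\]
The next result shows that not even the finiteness of $I$ almost everywhere is
necessary.

\begin{proposition}
There is a singular inner function $b$ such that the polynomials form a dense
subset of $\cH(b,2)$, while $I=\infty$ on a set of positive measure. For this
$b$, the space $\cA(b,2)$ contains no non-zero function of bounded type.
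\end{proposition}
\begin{proof}
We choose integers $n_1<n_2<\cdots$, each sufficiently large in terms of the
previous ones, and put $\alpha_k=20^k$, $\eps_1=1$,
$\eps_{k+1}=1/(\eps_kn_k)$. Since $\eps_k$ depends only on
$n_1,\ldots,n_{k-1}$, we can arrange that $\eps_{k+1}\le\eps_k/2$ and
\[
 \sum_k\alpha_ke^{-\sqrt{n_k}}\le1,\qquad
 \sum_ke^{3\alpha_k}\eps_k^{-2}n_k^{-1/2}<\infty.
\]
Let $\mu_k$ give mass $1/n_k$ to each $n_k$-th root of unity with real part at
least $-1/2$, and put
\[
 p_k(z)=\int P_{z^{n_k}}\,d\mu_k,\qquad p=\sum_k\eps_kp_k.
\]
Then $p$ is the Poisson integral of a finite atomic measure. Let $b$ be the
singular inner function with $|b|=e^{-p}$, so that $v\asymp\min(1,p)$. With
$t=1-|z|$, direct estimates of the Poisson kernel give
\begin{align*}
 p_k(z)&\gtrsim\min(1,n_kt)&&\text{for all }z\in\bD,\\
 p_k(z)&\gtrsim\min(1,n_k^2t)&&\text{if }\re z^{n_k}\ge-1/4,\\
 p_k(z)&\lesssim n_kt&&\text{if }\re z^{n_k}\le-3/4.
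\end{align*}
For the second of these, when $|z|^{n_k}>3/4$, one sums over the atoms within
distance $\max(1-|z|^{n_k},2\pi/n_k)$ of $(z/|z|)^{n_k}$.

We claim that $g=\exp\sum_k\alpha_kz^{n_k}$ belongs to $\cA(b,2)$. On the
annulus $\Omega_k=\{n_{k+1}^{-1/2}<t\le n_k^{-1/2}\}$ we have
\[
 |g|^2\lesssim\exp\bigl(2\alpha_k(\re z^{n_k}+\tfrac1{19})\bigr),\qquad
 v\gtrsim\eps_{k+1}+\eps_k\min(1,Nt),
\]
where $N=n_k^2$ if $\re z^{n_k}\ge-1/4$, and $N=n_k$ otherwise. Moreover,
\[
 \int_0^{n_k^{-1/2}}\frac{dt}{(\eps_{k+1}+\eps_k\min(1,Nt))^2}
 \le\eps_k^{-2}n_k^{-1/2}+\frac{n_k}N.
\]
Hence $\int_{\Omega_k}|g|^2v^{-2}dA\lesssim
e^{3\alpha_k}\eps_k^{-2}n_k^{-1/2}+e^{-\alpha_k/4}$, which is summable. This
proves the claim, and the density follows from Theorem \ref{main}.

Now consider the circle $t=t_k:=\eps_{k+1}^2$, with normalized arc length. Since
$n_kt_k\to0$, for large $k$ we have $\re z^{n_k}\le-3/4$ on a subset of measure
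at least $1/5$, and there $\eps_kp_k\lesssim\eps_kn_kt_k=\eps_{k+1}$. The mean
of $\sum_{j>k}\eps_jp_j$ is at most $2\eps_{k+1}$, so this sum is at most
$40\eps_{k+1}$ outside a set of measure $1/20$. Finally, $\sum_{j<k}\eps_jp_j$
is the Poisson integral of a finitely supported measure which does not depend on
$n_k$. Outside a set of measure $1/20$ it is therefore at most $C_kt_k$, with
$C_k$ independent of $n_k$, and $C_kt_k\le\eps_{k+1}$ if $n_k$ is large.

Thus $v^2\lesssim t_k$ on a subset of this circle of measure at least $1/10$. By
Harnack's inequality, the interval $t_k\le t\le2t_k$ contributes at least a
fixed positive amount to $I$ on each of the corresponding radii. It follows that
$I=\infty$ on a set $\Sigma$ with $\ell(\Sigma)\ge1/10$. If $g_1\in\cA(b,2)$,
then $|g_1|^2v^{-2}$ is integrable on almost every radius. If in addition $g_1$
is of bounded type, its radial limits must vanish a.e.\ on $\Sigma$, and so
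$g_1=0$.
\end{proof}

\begin{question}
What replaces condition (v) for a product of de Branges-Rovnyak kernels with
different symbols $b_1,\ldots,b_m$? The obvious candidate, with the weight
$\rho^{m-2}\prod_j(1-|b_j|^2)^{-1}$, is not necessary: for $b_1=0$ and
$b_2(z)=z$ the product is the kernel of $H^2$, while $L^2_a(\rho^{-1})=\{0\}$.
\end{question}

\begin{thebibliography}{99}
\bibitem{ad} A. Aleman and F. Dahlin, \emph{Generalized de Branges-Rovnyak
spaces}, arXiv:2405.07016.
\bibitem{aronszajn} N. Aronszajn, \emph{Theory of reproducing kernels}, Trans.
Amer. Math. Soc. 68 (1950), 337--404.
\bibitem{ba} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with
weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.
\bibitem{dbr} L. de Branges and J. Rovnyak, \emph{Square Summable Power Series},
Holt, Rinehart and Winston, New York, 1966.
\bibitem{chu} C. Chu, \emph{Density of polynomials in sub-Bergman Hilbert
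spaces}, arXiv:1806.11383.
\bibitem{clark} D. N. Clark, \emph{One dimensional perturbations of restricted
shifts}, J. Analyse Math. 25 (1972), 169--191.
\bibitem{doob} J. L. Doob, \emph{Boundary properties of functions with finite
Dirichlet integrals}, Ann. Inst. Fourier 12 (1962), 573--621.
\bibitem{fm} E. Fricain and J. Mashreghi, \emph{The Theory of $\cH(b)$ Spaces},
Vols. 1 and 2, Cambridge University Press, 2016.
\bibitem{ghlp} C. Gu, I. S. Hwang, W. Y. Lee and J. Park, \emph{Higher-order
de Branges-Rovnyak and sub-Bergman spaces}, Adv. Math. 428 (2023).
\bibitem{hkz} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman
Spaces}, Springer, New York, 2000.
\bibitem{hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\db$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem{ks} S. Kuwahara and M. Seto, \emph{Operator theory induced by powers of
the de Branges-Rovnyak kernel and its application}, arXiv:2007.11217.
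\bibitem{lr} P. Lopatto and R. Rochberg, \emph{Schatten-class truncated Toeplitz
operators}, arXiv:1410.1906.
\bibitem{sarason} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk},
Wiley, New York, 1994.
\bibitem{zhu} K. Zhu, \emph{Sub-Bergman Hilbert spaces on the unit disk},
Indiana Univ. Math. J. 45 (1996), 165--176.
\end{thebibliography}
\end{document}
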